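\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mon}{\mathfrak{M}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dpr}{\operatorname{dp}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\operatorname{RV}}

\title{Elimination of imaginaries in finite dp-rank\\ excludes valuations}
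\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To eliminate imaginaries in $\mathbb{C}((\Gamma))$, in $\mathbb{Q}_p$ or in an algebraically closed valued field, one adds codes for $\Oo$-submodules of $K^n$ for every $n$. We show that sorts of unbounded size are forced by the valuation alone, and that no additional structure of finite dp-rank can remove the need for them. This turns elimination of imaginaries into a hypothesis with algebraic consequences. Our two main results are these.

\begin{thm}
Let $M$ be a structure of finite dp-rank that eliminates imaginaries, even geometrically. Then $M$ interprets no non-trivially valued field. Moreover, every integral domain interpretable in $M$ is a finite, real closed or algebraically closed field.
\end{thm}

\begin{thm}
A non-trivially valued henselian field of characteristic zero, with any residue field and any value group, does not eliminate imaginaries down to finitely many sorts together with all the imaginaries of its leading term structures.
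\end{thm}
\end{abstract}

\tableofcontents

\section{Introduction}

Algebraically closed fields and real closed fields eliminate imaginaries in the language of rings. The picture changes as soon as a valuation is definable. Haskell, Hrushovski and Macpherson \cite{HHM} proved that $ACVF$ eliminates imaginaries once one adds, for every $n$, the sort $S_n$ of $\Oo$-lattices $\Lambda\subseteq K^n$ and the sort $T_n$ of cosets of $\mm\Lambda$ in $\Lambda$. Mellor \cite{Mellor} obtained the same result for real closed valued fields, and Hrushovski, Martin and Rideau \cite{HMR} for the $p$-adics.

More recent work follows the Ax--Kochen--Ershov philosophy. Vicar\'ia \cite{Vicaria} treated $\mathbb{C}((\Gamma))$ when $\Gamma$ has finite spines, using the \emph{stabilizer sorts}, which code all definable $\Oo$-submodules of $K^n$. Hils and Rideau-Kikuchi \cite{HR} dealt with the contribution of the residue field, and Rideau-Kikuchi and Vicar\'ia \cite{RKV} brought the two directions together. In every one of these theorems $n$ is unbounded.

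For the pure theory $ACVF$ it is known that finitely many of the geometric sorts are not enough \cite[Section 3.5]{HHM}. A negative result of this kind does not pass to expansions. Additional structure may create new imaginaries, as analytic functions do \cite{HHMan}, but it may also provide codes for old ones. For instance, the field $\mathbb{Q}$ defines every $p$-adic valuation and eliminates imaginaries in a single sort, since it defines $\mathbb{Z}$ \cite{JR}. One may therefore ask whether some \emph{tame} expansion of a valued field eliminates imaginaries in finitely many sorts. We show that this never happens in finite dp-rank.

\begin{theorem}\label{mainA}
Let $T$ be a complete theory, and suppose that for some $d\in\mathbb{N}$ every sort of $T$ has dp-rank at most $d$. Assume that $T$ geometrically eliminates imaginaries, possibly after naming parameters. Then:
\begin{enumerate}
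\item no model of $T$ interprets a non-trivially valued field;
\item every integral domain interpretable in a model of $T$ is a finite field, a real closed field or an algebraically closed field.
\end{enumerate}
\end{theorem}

Geometric elimination of imaginaries is implied by weak elimination, and hence by full elimination. Some bound on the sorts is needed, since $T^{eq}$ always eliminates imaginaries.

Part (1) holds in all characteristics. It applies to every $C$-minimal, $P$-minimal or weakly $o$-minimal valued field, and to every expansion of finite dp-rank of $\mathbb{C}((\Gamma))$. Its proof uses no description of the definable sets, no stable embeddedness and no differentiability. It is also quantitative: sets of dp-rank at most $n-2$ cannot code $T_n$ (Theorem \ref{quantitative}).

Part (2) combines this with theorems of Johnson \cite{JohnsonVI,JohnsonDomains}. It places the classical results of Macintyre \cite{Macintyre} and Pillay \cite{Pillay} on fields in strongly minimal and $o$-minimal structures in a common setting. It also gives an analogue for imaginaries of the theorems characterizing algebraically closed and real closed fields by quantifier elimination \cite{Macintyre,MMvdD}.

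\begin{corollary}\label{mainB}
Let $K$ be an infinite pure field of finite dp-rank. The following are equivalent:
\begin{enumerate}
\item $K$ is real closed or algebraically closed;
\item $K$ eliminates imaginaries in the language of rings;
\item some expansion of $K$ of finite dp-rank geometrically eliminates imaginaries after finitely many imaginary sorts are added.
\end{enumerate}
\end{corollary}

For henselian fields of characteristic zero we can drop every assumption of tameness on the residue field and the value group. Say that a sort has \emph{arity at most $d$} if its elements can be parametrized by $d$ field elements and any number of leading terms (Definition \ref{arity}).

\begin{theorem}\label{mainC}
Let $K$ be a non-trivially valued henselian field of characteristic zero, with arbitrary additional structure on its leading term sorts. For no $d\in\mathbb{N}$ does $K$ geometrically eliminate imaginaries down to sorts of arity at most $d$.
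\end{theorem}

In particular the rank of the modules in \cite{Vicaria,HR,RKV} cannot be bounded for any of the fields considered there. Our results are obstructions: we prove no new elimination theorem, and neither theorem covers $\mathbb{F}_q((t))$.

Both theorems come from one construction. A lattice $\Lambda$ with a unipotent triangular basis has a canonical line in $\Lambda/\mm\Lambda$. We show that an imaginary of small rank cannot detect the translation of a suitably generic coset of $\mm\Lambda$ along this line. By a rank count, it fails to detect \emph{some} translation. A triangular change of basis makes this translation independent of the coset, and NIP then shows that the choice of basis does not matter. Comparing two bases gives the canonical line. Triangular groups acting on $\Lambda/\mm\Lambda$ are already the source of the obstruction in \cite{HHM}. The new point is that NIP recovers enough of this symmetry in an arbitrary expansion.

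The sections are arranged in the following way.
\begin{itemize}
\item \emph{Section \ref{prelim}:} We collect what we need about dp-rank, NIP fields and henselian fields.
\item \emph{Section \ref{torsors}:} We introduce the triangular torsors and the periods of a correspondence.
\item \emph{Section \ref{criterion}:} We prove that the existence of periods obstructs elimination of imaginaries.
\item \emph{Section \ref{dpfinite}:} We find periods in finite dp-rank, and prove Theorem \ref{mainA} and Corollary \ref{mainB}.
\item \emph{Section \ref{henselian}:} We find periods in henselian fields, and prove Theorem \ref{mainC}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Conventions on imaginaries}

We work in $\Mon^{eq}$, where $\Mon$ is a monster model of a complete theory $T$. \emph{Definable} means definable in $\Mon^{eq}$ with parameters, and $\acl$ is the algebraic closure in $\Mon^{eq}$. We identify a definable set with its code. A set $X$ \emph{splits} a set $Y$ if both $Y\cap X$ and $Y\setminus X$ are non-empty.

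\begin{definition}\label{defEI}
Let $\Dd$ be a collection of definable sets.
\begin{enumerate}
\item $T$ \emph{geometrically eliminates imaginaries down to $\Dd$} if there is a small set $B$ with the following property. For every $e\in\Mon^{eq}$ there are elements $r_1,\dots,r_s$ of $B$-definable members of $\Dd$ such that $\acl(Be)=\acl(Br_1\dots r_s)$. If $\Dd$ is not mentioned, it is the collection of sorts of $T$.
\item $\Dd$ \emph{fails to code} a definable set $E$ if for every small set $B$ there is $e\in E$ with the following property. Whenever $r_1,\dots,r_s\in\acl(Be)$ belong to $B$-definable members of $\Dd$, we have $e\notin\acl(Br_1\dots r_s)$.
\end{enumerate}
\end{definition}

Clearly (2) rules out (1). To verify (2) we may enlarge $B$, since an element $e$ that works for a larger set also works for $B$.

\subsection{Some results on dp-rank}

We write $\dpr(X)$ and $\dpr(x/B)$ for the dp-rank of a definable set and of a type. The properties below can be found in \cite[Chapter 4]{Simon}. Subadditivity is due to Kaplan, Onshuus and Usvyatsov \cite{KOU}.

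\begin{fact}\label{dpfacts}
Let $X$ and $Y$ be non-empty $B$-definable sets of finite dp-rank.
\begin{enumerate}
\item $\dpr(X)=\max\{\dpr(x/B)\mid x\in X\}$, and $\dpr(X)=0$ if and only if $X$ is finite.
\item $\dpr(X\times Y)=\dpr(X)+\dpr(Y)$, and dp-rank does not increase under definable maps or reducts.
\item (Subadditivity) $\dpr(xy/B)\leq\dpr(x/B)+\dpr(y/Bx)$ for $x\in X$ and $y\in Y$.
\end{enumerate}
If every sort of $T$ has finite dp-rank, then $T$ is NIP and every definable set has finite dp-rank.
\end{fact}

\begin{lemma}\label{largefibre}
Let $n\geq2$, let $A$ be an infinite definable set of finite dp-rank $\alpha$, and let $\dpr(D)\leq n-2$. Let $R\subseteq A^{n-1}\times D$ be a definable relation that projects onto $A^{n-1}$. Index the coordinates of $A^{n-1}$ by $2,\dots,n$. Then there are an index $j$ and a definable set $X\subseteq A$ of dp-rank $\alpha$ with the following property. For all $y,y'\in X$ there are $x,x'\in A^{n-1}$ and $r\in D$ such that
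\[
R(x,r),\qquad R(x',r),\qquad x_j=y,\qquad x'_j=y',\qquad x_l=x'_l\ \text{ for } l>j.
\]
\end{lemma}

\begin{proof}
Let everything be defined over $B$. Choose $z\in A^{n-1}$ with $\dpr(z/B)=(n-1)\alpha$, and $r\in D$ with $R(z,r)$. By subadditivity,
\[
(n-1)\alpha\leq(n-2)+\sum_{j=2}^{n}\dpr(z_j/Brz_{j+1}\dots z_n).
\]
If every term of the sum were at most $\alpha-1$, the right-hand side would be at most $(n-1)\alpha-1$. So the $j$-th term equals $\alpha$ for some $j$. Let $X$ be the set of $j$-th coordinates of the tuples $x$ such that $R(x,r)$ and $x_l=z_l$ for $l>j$. It is definable over $Brz_{j+1}\dots z_n$ and contains $z_j$, so it has dp-rank $\alpha$.
\end{proof}

The next argument is the one behind Johnson's canonical topology, see \cite{Johnsondpmin}.

\begin{lemma}\label{differences}
Let $A$ be an infinite definable abelian group of finite dp-rank $\alpha$, and let $X_1,\dots,X_s\subseteq A$ be definable sets of dp-rank $\alpha$. Then $\bigcap_{i\leq s}(X_i-X_i)$ contains a non-zero element.
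\end{lemma}

\begin{proof}
Let everything be defined over $B$, and suppose $s\geq2$. Choose $(x,y)\in X_1\times X_2$ of dp-rank $2\alpha$ over $B$, and put $z=x-y$. Then $2\alpha=\dpr(zx/B)\leq\alpha+\dpr(x/Bz)$. Hence $X_1\cap(X_2+z)$ has dp-rank $\alpha$. Its difference set lies in both $X_1-X_1$ and $X_2-X_2$. By induction we reduce to $s=1$, and then $X_1$ is infinite.
\end{proof}

\subsection{Some results on NIP fields and rings}

\begin{fact}\label{NIPfacts}
Let $T$ be NIP.
\begin{enumerate}
\item (Sauer--Shelah) For a fixed finite set of formulas $\varphi_i(x;y)$, the number of types in these formulas over $l$ parameter tuples is bounded by a polynomial in $l$.
\item (Baldwin--Saxl) For each definable family of subgroups of a definable group there is $N$ such that every finite intersection of members of the family is the intersection of at most $N$ of them.
\item (Shelah) The expansion of a model of $T$ by its externally definable sets is NIP.
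\item (Kaplan--Scanlon--Wagner) In an infinite definable field of characteristic $p>0$ the map $x\mapsto x^p-x$ is surjective.
\end{enumerate}
\end{fact}

For (1)--(3) see \cite{Simon}, and for (4) see \cite{KSW}. The next lemma is known; we include the short proof.

\begin{lemma}\label{discrete}
Let $T$ be NIP, and let $(K,v)$ be a definable non-trivially valued field with finite residue field. Then the value group has a least positive element.
\end{lemma}

\begin{proof}
Let $p$ be the residue characteristic. Surjectivity of $x\mapsto x^p-x$ passes from a valued field to its residue field, and it fails in finite fields. So an infinite NIP field of characteristic $p$ has no valuation with finite residue field. In particular $K$ has characteristic zero.

It suffices to show that the interval $[0,v(p)]$ is finite. If not, by saturation there is $\gamma>0$ with $m\gamma<v(p)$ for all $m\in\mathbb{N}$. The convex subgroup generated by $\gamma$ is externally definable. The residue field of the corresponding coarsening is therefore NIP. It has characteristic $p$, and $v$ induces on it a non-trivial valuation with finite residue field. This is a contradiction.
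\end{proof}

The following results of Johnson are used only in Subsection \ref{conclusion}.

\begin{fact}\label{johnson}
\begin{enumerate}
\item \cite[Theorem 1.2]{JohnsonVI} A field of finite dp-rank is finite, real closed or algebraically closed, or it has a non-trivial definable henselian valuation.
\item \cite{JohnsonDomains} An integral domain of finite dp-rank is a local ring.
\end{enumerate}
\end{fact}

\subsection{Henselian valued fields of characteristic zero}\label{prelimhens}

Let $(K,v)$ be a henselian valued field of characteristic zero, with valuation ring $\Oo$, maximal ideal $\mm$ and value group $\Gamma$. Its \emph{leading term sorts} are $\RV_m=K^{\times}/(1+m\mm)\cup\{0\}$ for $m\geq1$, with projections $\rv_m\colon K\to\RV_m$. We write $\RV$ for their union, and allow arbitrary additional structure on $\RV$. This covers angular components and any enrichment of the residue field or the value group.

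For a coarsening $w$ of $v$ we write $\Oo_w$ and $\mm_w$ for its valuation ring and maximal ideal, and $\rv_w\colon K\to\RV_w=K^{\times}/(1+\mm_w)\cup\{0\}$ for the projection.

\begin{fact}[{\cite{Basarab,Flenner}, see also \cite[Section 2.2]{RKV}}]\label{QE}
Let $(K,w)$ be henselian of residue characteristic zero, with arbitrary additional structure on $\RV_w$. Every formula $\varphi(x,\xi)$, with $x$ in $K$ and $\xi$ in $\RV_w$, is equivalent to one of the form $\psi(\rv_w(f_1(x)),\dots,\rv_w(f_s(x)),\xi)$, where $f_i\in\mathbb{Z}[x]$ and $\psi$ is a formula of $\RV_w$.
\end{fact}

\begin{lemma}\label{sametype}
Let $w$ be a coarsening of $v$ of residue characteristic zero, not necessarily definable, and let $F\subseteq K$ be a subfield. Let $x,x'\in(K^{\times})^s$ satisfy $\rv_w(x_i)=\rv_w(x_i')$ for all $i$. Suppose that the values $w(x_i)$ are $\mathbb{Z}$-linearly independent modulo $w(F^{\times})$. Then $x$ and $x'$ have the same type over $F\cup\RV\cup(\Oo_w/\mm)$.
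\end{lemma}

\begin{proof}
Let $f\in F[X]$ be non-zero. The non-zero monomials of $f(x)$ have distinct $w$-values, so $\rv_w(f(x))$ is the leading term of the one of least value. Hence $\rv_w(f(x))=\rv_w(f(x'))$.

The field $(K,w)$ is henselian. Since $\mm_w\subseteq m\mm$, each $\rv_m$ factors through $\rv_w$. So we can enrich $\RV_w$ in such a way that the original structure is interpretable in the resulting expansion of $(K,w)$. By Fact \ref{QE}, the tuples $x$ and $x'$ have the same type over $F\cup\RV_w$ in this expansion. Finally, every element of $\RV$ is definable from an element of $\RV_w$, and for $y\in\Oo_w$ the class $y+\mm$ is definable from $\rv_w(y)$.
\end{proof}

\section{Triangular torsors}\label{torsors}

In this section and the next one $T$ is arbitrary. We fix a definable local domain $(\Oo,\mm)$ which is not a field, with fraction field $K$ and residue field $k$. The main example is a non-trivial valuation ring. We also fix $n\geq2$, and write $\ee_1,\dots,\ee_n$ for the standard basis of $K^n$.

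\subsection{The group and its torsors}

\begin{definition}
\begin{enumerate}
\item Let $G$ be the group of affine maps $x\mapsto ux+t$ of $K^n$ in which $u$ is upper triangular with diagonal entries $1$. We identify it with the group of unipotent upper triangular matrices $\left(\begin{smallmatrix}u&t\\0&1\end{smallmatrix}\right)$ of size $n+1$. We write $\tau_h\in G$ for the translation by $h\in K^n$.
\item For $g\in G$ let $Z(g)=g(\mm^n)$, where $\mm^n$ is the cartesian power. Let $E_n=\{Z(g)\mid g\in G\}$. We call its elements \emph{triangular torsors}.
\item Let $a\in K^{\times}$ with $\Oo\subseteq a\Oo$. Let $P_a\leq G$ be the subgroup where $u$ has entries in $\Oo$ and $t\in(a\Oo)^n$. Let $Q_a\leq P_a$ be the subgroup where $u-1$ has entries in $a^{-1}\mm$ and $t\in\mm^n$.
\item For $\lambda\in K^{\times}$ let $\delta_\lambda$ be the automorphism of $G$ that multiplies the $(i,j)$ entry by $\lambda^{j-i}$.
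\end{enumerate}
\end{definition}

\begin{remark}
When $\Oo$ is a valuation ring, $E_n$ is coded in the geometric sorts and in the stabilizer sorts. Indeed $Z(g)=t+\mm\Lambda$ with $\Lambda=u\Oo^n$, so it is a torsor of type $(\mm,\dots,\mm)$ in the terminology of \cite{Vicaria}. It is interdefinable with the class of the last column of $g$ in $\Lambda'/\mm\Lambda'$, where $\Lambda'=g\Oo^{n+1}$. Thus $E_n$ embeds definably in $T_{n+1}$.
\end{remark}

We will use two properties of these groups. Both are immediate from the definitions.
\begin{align}
Z(gq\tau_h)&=Z(g\tau_h)&&\text{for all } g\in G,\ q\in Q_a,\ h\in(a\Oo)^n,\label{Qinv}\\
\delta_\varepsilon(P_a)&\subseteq Q_a&&\text{for all non-zero }\varepsilon\in a^{-1}\mm.\label{contract}
\end{align}
Note also that $Z(g\tau_h)=g(h+\mm^n)$ depends only on $g$ and on the class of $h$ modulo $\mm^n$.

\begin{notation}
For $Z\in E_n$ and $b\in K^{\times}$ with $\Oo\subseteq b\Oo$, let
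\[
L_b(Z)=\{Z+y\ee_1\mid y\in b\Oo\}.
\]
\end{notation}

Since $u\ee_1=\ee_1$, we have $Z(g)+y\ee_1=Z(g\tau_{y\ee_1})$, and this equals $Z(g)$ exactly when $y\in\mm$. So the sets $L_b(Z)$ partition $E_n$, and each is in bijection with $b\Oo/\mm$.

\subsection{Correspondences and their periods}

\begin{definition}
Let $D$ be a definable set. A \emph{correspondence into $D$} is a definable relation $\rho\subseteq E_n\times D$ all of whose fibres $\rho(Z)\subseteq D$ are finite and non-empty. For $h\in K^n$ put
\[
Y^{\rho}_h=\{g\in G\mid\rho(Z(g))\cap\rho(Z(g\tau_h))\neq\emptyset\}.
\]
A vector $h\in(a\Oo)^n$ is a \emph{$b$-period of $\rho$ on $gP_a$} if $gP_a\subseteq Y^{\rho}_h$ and $b\in h_j\Oo$ for some $j\geq2$.
\end{definition}

For $W\subseteq E_n$ we write $\widehat{W}=\{g\in G\mid Z(g)\in W\}$. By \eqref{Qinv}, the sets $\widehat{W}$, and the sets $Y^\rho_h$ with $h\in(a\Oo)^n$, are invariant under right multiplication by $Q_a$.

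The direction of a period depends on $\rho$. The next lemma replaces it by the direction $\ee_1$, which does not.

\begin{lemma}\label{hitting}
Let $h$ be a $b$-period of $\rho$ on $gP_a$. Then the finite set $\rho(Z(g\tau_{-h}))$ meets $\rho(Z')$ for every $Z'\in L_b(Z(g))$.
\end{lemma}

\begin{proof}
Let $y\in b\Oo$, and write $y=oh_j$ with $o\in\Oo$ and $j\geq2$. Let $u\in P_a$ be the linear map $x\mapsto x+ox_j\ee_1$, and put $g'=g\tau_{-h}u\in gP_a$. As $u(\mm^n)=\mm^n$, we have
\[
Z(g')=Z(g\tau_{-h})\quad\text{and}\quad Z(g'\tau_h)=g(-h+uh+\mm^n)=Z(g)+y\ee_1.
\]
The conclusion follows from $g'\in Y^{\rho}_h$.
\end{proof}

\section{An abstract criterion for the failure of elimination of imaginaries}\label{criterion}

A \emph{transversal} of a family of sets is a set that meets every member of the family.

\begin{lemma}\label{transversals}
Let $m\geq1$. A family of non-empty sets of size at most $m$ has at most $m^m$ inclusion-minimal transversals of size at most $m$.
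\end{lemma}

\begin{proof}
Build a tree of sets with root $\emptyset$. If a node $S$ has fewer than $m$ elements and is not a transversal, choose a member $H$ of the family disjoint from $S$. The children of $S$ are then the sets $S\cup\{y\}$ with $y\in H$. The tree has at most $m^m$ leaves. Given a minimal transversal of size at most $m$, we can follow a branch inside it until we reach a leaf. That leaf is a transversal, so by minimality it is the given one.
\end{proof}

\begin{theorem}\label{crit}
Let $\Dd$ be a collection of definable sets. Let $b_1,b_2,\dots\in K^{\times}$ satisfy $\Oo\subseteq b_1\Oo\subseteq b_2\Oo\subseteq\cdots$ and $|b_N\Oo/\mm|\geq N$. Assume the following condition.
\begin{itemize}
\item[$(\ast)$] For every $N$, all correspondences $\rho_1,\dots,\rho_s$ into members of $\Dd$, and all definable $W_1,\dots,W_t\subseteq E_n$, there are $g\in G$ and $a\in K^{\times}$ with $b_N\in a\Oo$ such that no $\widehat{W}_l$ splits $gP_a$ and every $\rho_i$ has a $b_N$-period on $gP_a$.
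\end{itemize}
Then $\Dd$ fails to code $E_n$.
\end{theorem}

\begin{proof}
Let $B$ be a small set. We may assume that the ring $\Oo$ and all the $b_N$ are defined over $B$. Write $L_N$ for $L_{b_N}$.

\medskip
\emph{Step 1: There is $Z\in E_n$ such that the following hold for every $N$.}
\begin{itemize}
\item[(a)] No $B$-definable subset of $E_n$ splits $L_N(Z)$.
\item[(b)] Let $D\in\Dd$ and $\rho\subseteq E_n\times D$ be $B$-definable, and suppose that all fibres of $\rho$ have size at most $m$. Then the non-empty sets among the $\rho(Z')$ with $Z'\in L_N(Z)$ have a transversal of size at most $m$.
\end{itemize}
Each instance of (a) or (b) is a formula in $Z$ over $B$. By saturation it suffices to satisfy finitely many of them. Since $L_N(Z)\subseteq L_{N+1}(Z)$, we may assume that they all concern the same $N$. We may also assume that each $D$ is non-empty. Turn each $\rho$ into a correspondence by replacing its empty fibres with a fixed singleton of $D$, and take $g$ and $a$ as in $(\ast)$. Every element of $L_N(Z(g))$ has the form $Z(g')$ with $g'\in gP_a$, so $Z(g)$ satisfies the given instances of (a). It satisfies those of (b) by Lemma \ref{hitting}.

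\medskip
Fix such a $Z$. Let $r=(r_1,\dots,r_s)$, where $r_i\in\acl(BZ)$ belongs to a $B$-definable set $D_i\in\Dd$. Let $m_i$ be the number of conjugates of $r_i$ over $BZ$. Let $H_N$ be the group of automorphisms that fix $B$ pointwise and $L_N(Z)$ setwise.

\medskip
\emph{Step 2: For every $N$, the orbit of $r_i$ under $H_N$ has at most $m_i^{m_i+1}$ elements.}

Choose a $B$-definable relation $\rho_i\subseteq E_n\times D_i$, with fibres of size at most $m_i$, such that $\rho_i(Z)$ is the set of conjugates of $r_i$ over $BZ$. Consider the family of the non-empty sets $\rho_i(Z')$ with $Z'\in L_N(Z)$. Let $S$ be the union of its minimal transversals of size at most $m_i$. Then $S$ is $H_N$-invariant, and $|S|\leq m_i^{m_i+1}$ by Lemma \ref{transversals}. By (b), $S$ meets $\rho_i(Z)$. Since $H_N$ contains all automorphisms fixing $BZ$, it follows that $r_i\in S$.

\medskip
\emph{Step 3: $Z\notin\acl(Br)$.}

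By Step 2 the $H_N$-orbit of $r$ has at most $C=\prod_i m_i^{m_i+1}$ elements, and $C$ does not depend on $N$. So the stabilizer of $r$ has index at most $C$ in $H_N$.

By (a), all elements of $L_N(Z)$ have the same type over $B$. An automorphism over $B$ that sends $Z$ to $Z'\in L_N(Z)$ lies in $H_N$, because $L_N(Z')=L_N(Z)$. Hence $H_N$ acts transitively on $L_N(Z)$, which has at least $N$ elements. It follows that $Z$ has at least $N/C$ conjugates over $Br$. As $N$ is arbitrary, $Z\notin\acl(Br)$.
\end{proof}

\section{Failure of elimination of imaginaries for valued fields of finite dp-rank}\label{dpfinite}

We keep the notation of Section \ref{torsors}. Until Subsection \ref{conclusion} we assume that $T$ is NIP and that $\Oo$ has finite dp-rank. Let $\Dd$ be the collection of all definable sets of dp-rank at most $n-2$. Our aim is to verify $(\ast)$.

\subsection{Cosets that are not split}

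If a definable family could split any finite number of prescribed cosets, we could rescale it and read off independent digits of a single element of $G$. Rescaling is used in a similar way to study discrete sets in strong ordered fields \cite{DG}.

\begin{proposition}\label{unsplit}
Fix $a\in K^{\times}$ with $\Oo\subseteq a\Oo$. Let $(X^1_c)_{c\in C},\dots,(X^s_c)_{c\in C}$ be definable families of subsets of $G$, all invariant under right multiplication by $Q_a$. Then there is a finite set $F\subseteq G$ with the following property: for every $c\in C$ there is $g\in F$ such that none of $X^1_c,\dots,X^s_c$ splits $gP_a$.
\end{proposition}

\begin{proof}
Suppose not. Fix a non-zero $\varepsilon\in a^{-1}\mm$ and put $\delta=\delta_\varepsilon$. By \eqref{contract}, $\delta^m(P_a)\subseteq Q_a$ for all $m\geq1$. We construct parameters $c_0,c_1,\dots\in C$ and sets $F_l\subseteq G$ of size $2^l$, such that any two elements of $F_l$ are distinguished by one of the conditions
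\begin{equation}\label{digits}
\delta^{-j}(x)\in X^i_{c_j}\qquad(1\leq i\leq s,\ 0\leq j<l).
\end{equation}

Start with $F_0=\{1\}$. Given $F_l$, apply our assumption to the finite set $\delta^{-l}(F_l)$. It yields $c_l\in C$ such that for every $g\in F_l$ some $X^i_{c_l}$ splits $\delta^{-l}(g)P_a$. Choose $p_g,p'_g\in P_a$ such that this set contains $\delta^{-l}(g)p_g$ but not $\delta^{-l}(g)p'_g$, and put
\[
F_{l+1}=\{g\delta^l(p_g),\ g\delta^l(p'_g)\mid g\in F_l\}.
\]
The two elements coming from $g$ are distinguished by a condition with $j=l$. For $j<l$ and $p\in P_a$ we have
\[
\delta^{-j}\big(g\delta^l(p)\big)=\delta^{-j}(g)\,\delta^{l-j}(p)\in\delta^{-j}(g)Q_a .
\]
So both elements satisfy the same conditions with $j<l$ as $g$ does. Elements coming from different $g$ therefore remain distinguished.

The conditions \eqref{digits} are instances of the $s$ formulas $\delta_\lambda(x)\in X^i_c$ at the $l$ parameters $(\lambda,c)=(\varepsilon^{-j},c_j)$. We have found $2^l$ types over these parameters for every $l$. This contradicts Fact \ref{NIPfacts}(1).
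\end{proof}

\subsection{The case of an infinite residue field}

\begin{proposition}\label{infiniteres}
If $k$ is infinite, then $(\ast)$ holds with $b_N=1$ for all $N$.
\end{proposition}

\begin{proof}
Let $\rho_1,\dots,\rho_s$ and $W_1,\dots,W_t$ be given. We take $a=1$. Apply Proposition \ref{unsplit}, with $C=\Oo^{\times}$, to the families $(Y^{\rho_i}_{c\ee_j})_{c\in C}$ for $i\leq s$ and $2\leq j\leq n$, together with the constant families $\widehat{W}_l$. Let $F$ be the resulting finite set.

\medskip
\emph{Step 1: We choose one parameter $c$ for all the cosets given by $F$.}

For $g\in F$ and $i\leq s$ consider the relation
\[
r\in\rho_i\big(Z(g\tau_x)\big),\qquad x=(0,x_2,\dots,x_n)\in\Oo^n .
\]
It depends only on $r$ and on the residues of $x_2,\dots,x_n$. Lemma \ref{largefibre}, with $A=k$, gives an index $j(g,i)\geq2$ and a set $X_{g,i}\subseteq k$ of dp-rank $\dpr(k)$. There are finitely many of these sets. By Lemma \ref{differences} there is $c\in\Oo^{\times}$ whose residue lies in every $X_{g,i}-X_{g,i}$.

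By the choice of $F$, there is $g\in F$ such that none of the sets $Y^{\rho_i}_{c\ee_j}$ and none of the $\widehat{W}_l$ splits $gP_1$.

\medskip
\emph{Step 2: For each $i$, the vector $c\ee_j$ with $j=j(g,i)$ is a $1$-period of $\rho_i$ on $gP_1$.}

By the choice of $c$, and after choosing suitable lifts, there are $x,x'\in\Oo^n$ such that
\[
x'_j-x_j=c,\qquad x'_l=x_l\ \text{ for } l>j,\qquad\rho_i(Z(g\tau_x))\cap\rho_i(Z(g\tau_{x'}))\neq\emptyset .
\]
Let $u$ be the matrix obtained from the identity by replacing its $j$-th column with $c^{-1}(x'-x)$. It is unipotent upper triangular with entries in $\Oo$, and $u(c\ee_j)=x'-x$. Put $g'=g\tau_xu\in gP_1$. Then
\[
Z(g')=Z(g\tau_x)\quad\text{and}\quad Z(g'\tau_{c\ee_j})=Z(g\tau_{x'}),
\]
so $g'\in Y^{\rho_i}_{c\ee_j}$. This set does not split $gP_1$, so it contains $gP_1$. Finally, $1\in c\Oo$.
\end{proof}

\subsection{The case of a finite residue field}

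\begin{proposition}\label{finiteres}
Suppose that $\Oo$ is a valuation ring and that $k$ is finite. Then $\mm=\pi\Oo$ for some $\pi$, and $(\ast)$ holds with $b_N=\pi^{-N}$.
\end{proposition}

\begin{proof}
The element $\pi$ exists by Lemma \ref{discrete}. Each group $\pi^{-m}\Oo/\mm$ is then finite, of size $|k|^{m+1}$.

Let $N$, $\rho_1,\dots,\rho_s$ and $W_1,\dots,W_t$ be given. Let $\theta(a,g)$ be the formula saying that $\Oo\subseteq a\Oo$, that no $\widehat{W}_l$ splits $gP_a$, and that no $Y^{\rho_i}_h$ with $h\in(a\Oo)^n$ splits $gP_a$. For $a=\pi^{-m}$ only finitely many sets are involved, because $Y^{\rho_i}_h$ depends only on $h$ modulo $\mm^n$. Proposition \ref{unsplit}, applied to constant families, shows that $\theta(\pi^{-m},g)$ holds for some $g$. By saturation there is a pair $(a,g)$ satisfying $\theta$ for which $A=a\Oo/\mm$ is infinite. In particular $b_N\in a\Oo$.

Fix $i$. Apply Lemma \ref{largefibre} to this set $A$ and to the relation $r\in\rho_i(Z(g\tau_x))$, where $x=(0,x_2,\dots,x_n)\in(a\Oo)^n$. We obtain $j\geq2$ and an infinite set $X\subseteq A$. As $b_N\Oo/\mm$ is finite, two elements of $X$ have their difference outside it. So there are $x,x'\in(a\Oo)^n$ such that $h=x'-x$ satisfies $h_j\notin b_N\Oo$ and $g\tau_x\in Y^{\rho_i}_h$. Since $\Oo$ is a valuation ring, $b_N\in h_j\Oo$. Since $\theta(a,g)$ holds, $gP_a\subseteq Y^{\rho_i}_h$. Thus $h$ is a $b_N$-period of $\rho_i$ on $gP_a$.
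\end{proof}

\subsection{Interpretable fields and domains}\label{conclusion}

Propositions \ref{infiniteres} and \ref{finiteres}, together with Theorem \ref{crit}, give the quantitative form of our result. It concerns the cosets of $\mm\Lambda$ for lattices $\Lambda$ of rank $n$; with the indexing of \cite{HHM}, these lie in the sort $T_{n+1}$.

\begin{theorem}\label{quantitative}
Let $T$ be NIP, and let $\Oo$ be a definable local domain of finite dp-rank which is not a field. Suppose that $\Oo$ is a valuation ring or that its residue field is infinite. Then for every $n\geq2$ the definable sets of dp-rank at most $n-2$ fail to code $E_n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainA}]
We may work in the monster model. By Fact \ref{dpfacts}, $T$ is NIP and every definable set has finite dp-rank. Theorem \ref{quantitative} with $n=d+2$ shows:
\begin{itemize}
\item[$(\dagger)$] a definable local domain is a field if it is a valuation ring or has infinite residue field.
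\end{itemize}
This proves (1). By Fact \ref{johnson}(1), every infinite definable field is then real closed or algebraically closed. It remains to show that every definable integral domain $R$ is a field.

Suppose that $R$ is not a field. Its fraction field $K$ is infinite and definable, hence real closed or algebraically closed. The domain $R+R\sqrt{-1}$ is definable and integral over $R$, so it is not a field either. Replacing $R$ with it, we may assume that $K$ is algebraically closed. By Fact \ref{johnson}(2) and $(\dagger)$, the ring $R$ is local with finite residue field, say of characteristic $p$.

Let $N$ be given by Fact \ref{NIPfacts}(2) for the family of additive subgroups $yR$ with $y\in K^{\times}$. For $x\in(K^{\times})^N$ put
\[
J_x=x_1R\cap\dots\cap x_NR\quad\text{and}\quad R_x=\{y\in K\mid yJ_x\subseteq J_x\}.
\]
We have $0\neq J_x\neq K$, so $R_x$ is a ring with $R\subseteq R_x\neq K$. In particular $R_x$ is not a field. It is local by Fact \ref{johnson}(2).

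Let $l\geq1$ be prime to $p$, and let $\zeta\in K$ be a primitive $l$-th root of unity. By the choice of $N$ we have $\bigcap_{i<l}\zeta^iR=J_x$ for some $x$. This intersection is stable under $\zeta$, so $\zeta\in R_x$. The element $l=\prod_{0<i<l}(1-\zeta^i)$ is a unit of $R$, hence of $R_x$. So the $l$ powers of $\zeta$ are distinct in the residue field of $R_x$.

For each $l$, having at least $l$ residue classes is a first-order condition on $x$. By saturation some $R_x$ has infinite residue field. This contradicts $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainB}]
The implication (1)$\Rightarrow$(2) is classical, and (2)$\Rightarrow$(3) is trivial. Under (3) we have finitely many sorts, each of finite dp-rank by Fact \ref{dpfacts}. So Theorem \ref{mainA}(2) gives (1).
\end{proof}

\section{Failure of elimination of imaginaries for henselian valued fields of characteristic zero}\label{henselian}

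In this section $\Mon$ is a non-trivially valued henselian field $(K,v)$ of characteristic zero with additional structure on $\RV$, as in Subsection \ref{prelimhens}. We no longer assume NIP.

\begin{definition}\label{arity}
A definable set has \emph{arity at most $d$} if it is the image, under a definable map, of a definable subset of $K^d\times R$, where $R$ is a finite product of leading term sorts.
\end{definition}

Every imaginary sort has finite arity. The imaginaries of the leading term sorts have arity zero, and they include those of the residue field and of the value group. A stabilizer sort of rank $m$ in the sense of \cite{Vicaria} has arity at most $m(m+1)/2$.

\begin{proposition}\label{hensperiods}
Let $\Dd$ be the collection of definable sets of arity at most $n-2$, and let $\pi\in\mm$ be non-zero. Then $(\ast)$ holds with $b_N=\pi^{-N}$.
\end{proposition}

\begin{proof}
Let $b=b_N$, correspondences $\rho_i$ into $D_i\in\Dd$, and sets $W_l$ be given. Fix definable maps witnessing the arities of the $D_i$. Let $F_0\subseteq K$ be a small subfield that contains $b$ and over which all these data are defined.

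By saturation, choose $x_2,\dots,x_n\in K^{\times}$ successively, so that $v(x_j)$ is smaller than every element of the group generated by $v(F_0^{\times})$ and the preceding values. Put $x=(0,x_2,\dots,x_n)$, $a=x_n$ and $F_1=F_0(x)$. Then $b\in a\Oo$ and $x\in(a\Oo)^n$.

Next choose the entries $g_{ij}$, $i<j$, of an element $g\in G$ successively, in order of increasing $j-i$. We require that $v(g_{ij})$ be smaller than every element of the group generated by $v(F_1^{\times})$ and the values of the preceding entries.

For $\nu=0,1$ let $w_\nu$ be the coarsening of $v$ by the convex hull of $v(F_\nu^{\times})$. It is trivial on $F_\nu$, so it has residue characteristic zero. By construction:
\begin{itemize}
\item the values $w_1(g_{ij})$ are negative and $\mathbb{Z}$-linearly independent, and $w_1(g_{ij})<w_1(g_{il})$ for $i<l<j$;
\item the values $w_0(x_j)$ and $w_0(g_{ij})$ are negative and, taken together, $\mathbb{Z}$-linearly independent.
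\end{itemize}

\medskip
\emph{Step 1: No $\widehat{W}_l$, and no $Y^{\rho_i}_h$ with $h\in(a\Oo)^n$, splits $gP_a$.}

Let $p\in P_a$. Its entries lie in $\Oo_{w_1}$, and
\[
(gp)_{ij}=g_{ij}+p_{ij}+\sum_{i<l<j}g_{il}p_{lj}.
\]
Hence $\rv_{w_1}((gp)_{ij})=\rv_{w_1}(g_{ij})$. By Lemma \ref{sametype}, the elements $g$ and $gp$ have the same type over $F_1\cup(a\Oo/\mm)$. Each of the sets in question is definable over these parameters, since $Y^{\rho_i}_h$ depends only on $h$ modulo $\mm^n$.

\medskip
\emph{Step 2: Each $\rho_i$ has a $b$-period on $gP_a$.}

Pick $r\in\rho_i(Z(g\tau_x))$. It is definable over $F_0$ from some $y\in K^{n-2}$ and some finite tuple $\xi$ in $\RV$. Put $F=F_0(g,y)$.

The group $w_0(F_0(g)^{\times})$ is generated by the values of the entries of $g$. So the $n-1$ values $w_0(x_j)$ are linearly independent modulo this group. By Abhyankar's inequality, the quotient $w_0(F^{\times})/w_0(F_0(g)^{\times})$ has rational rank at most $n-2$. Hence there is $j\geq2$ such that no non-zero multiple of $w_0(x_j)$ lies in $w_0(F^{\times})$.

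Since $w_0(b)=0>w_0(x_j)$, we have $\rv_{w_0}(x_j+b)=\rv_{w_0}(x_j)$. By Lemma \ref{sametype}, the elements $x_j$ and $x_j+b$ have the same type over $F\cup\RV$. Take an automorphism $\sigma$ with $\sigma(x_j)=x_j+b$ that fixes $F$, $\xi$ and $\rv_1(x_2),\dots,\rv_1(x_n)$ pointwise.

Put $h=\sigma(x)-x$. Then $h\in(a\Oo)^n$ and $h_j=b$. As $\sigma$ fixes $g$, $r$ and $\rho_i$, we also have $r\in\rho_i(Z(g\tau_{x+h}))$. Thus $g\tau_x\in Y^{\rho_i}_h$. By Step 1, $gP_a\subseteq Y^{\rho_i}_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Put $n=d+2$. By Proposition \ref{hensperiods} and Theorem \ref{crit}, the definable sets of arity at most $d$ fail to code $E_n$.
\end{proof}

Finitely many sorts, together with all the imaginaries of the leading term sorts, have bounded arity. So the second theorem of the abstract follows.

\medskip
\noindent\textbf{Correction to the Introduction.} In the quantitative statement following Theorem \ref{mainA}, $T_n$ should read $T_{n+1}$. What Theorem \ref{quantitative} proves is that sets of dp-rank at most $n-2$ cannot code $E_n\subseteq T_{n+1}$.

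\end{document}
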